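\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem*{Claim}{Claim}
\newtheorem*{que}{Question}

\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{On asymptotic formulas for heights along orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a dominant rational self-map of a projective variety over $\Qb$, with first dynamical degree $\delta_f$, and let $h_X$ be an ample height. We refine the known upper bounds for $h_X(f^n(P))$ to asymptotic formulas. For every $f$ and every Zariski dense orbit, the heights around almost every time are asymptotically a geometric progression multiplied by an almost periodic sequence from a fixed compact family. The common ratio is a cohomological Lyapunov multiplier of $f$. If $\delta_f>1$ and $\deg_1(f^n)=O(\delta_f^n)$, then for every well-defined orbit we obtain $h_X(f^n(P))\leq(\varphi_P(n)+o(1))\delta_f^n$ with $\varphi_P$ almost periodic, and with asymptotic equality in Banach density. Thus the canonical height exists as a Ces\`aro limit. This applies to all maps with $\lambda_2(f)<\lambda_1(f)^2$ and $\delta_f>1$. For these maps, we show that removing the exceptional times is equivalent to the dynamical Mordell--Lang conjecture over $\Qb$.
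\end{abstract}

\maketitle

\section{introduction}

Let $X$ be a projective variety of dimension $d\geq1$ over $\Qb$, possibly singular, and let $f\colon X\dashrightarrow X$ be a dominant rational map. Fix an ample divisor $H$ and an associated height function $h_X\geq1$. Denote by $X_f(\Qb)$ the set of points whose forward orbit stays in the domain of $f$. Matsuzawa \cite[Theorem 1.4]{m} proved that the first dynamical degree $\delta_f$ bounds the growth of heights: for each $\epsilon>0$ there is $C>0$ with
\begin{equation}\label{old}
h_X(f^n(P))\leq C(\delta_f+\epsilon)^nh_X(P)\qquad(n\geq0,\ P\in X_f(\Qb)).
\end{equation}
This was first stated in \cite{ks}; see \cite[\S6]{xdml} for singular $X$. Recently, Hu and Song \cite[Theorem 1.2]{hs} replaced $(\delta_f+\epsilon)^n$ by $n^{2d-2}\delta_f^n$ if $\delta_f>1$ and by $n^{2d}$ if $\delta_f=1$. They also showed that no polynomial factor is needed if $\delta_f>1$ and $\lambda_2(f)<\delta_f^2$.

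These results are one-sided. In this paper, we prove two-sided asymptotic formulas. We need a few definitions to state them.

\begin{flushleft}
{\bf The dynamical degrees}
\end{flushleft}

Put $\deg_k(f^n)=(((f^n)^*H)^k\cdot H^{d-k})$, computed on a resolution of the graph of $f^n$. The $k$-th dynamical degree is $\lambda_k=\lambda_k(f)=\lim_n\deg_k(f^n)^{1/n}$, and $\delta_f=\lambda_1$. A change of birational model or of $H$ changes $\deg_k(f^n)$ by a bounded factor \cite{dang}.

\begin{Def}[\cite{x}]
The (cohomological Lyapunov) \emph{multipliers} of $f$ are the numbers $\mu_k=\lambda_k/\lambda_{k-1}$, $1\leq k\leq d$. They satisfy $\delta_f=\mu_1\geq\dots\geq\mu_d$. A multiplier is \emph{simple} if it occurs only once in this list.
\end{Def}

Thus $\delta_f$ is simple if and only if $d=1$ or $\lambda_2<\lambda_1^2$.

\begin{flushleft}
{\bf The arithmetic degree}
\end{flushleft}

For $P\in X_f(\Qb)$, the limit $\alpha_f(P)=\lim_nh_X(f^n(P))^{1/n}$, when it exists, is the arithmetic degree. The Kawaguchi--Silverman conjecture \cite{ks} predicts that it equals $\delta_f$ if the orbit is Zariski dense. An orbit is \emph{generic} if it visits each proper closed subset only finitely many times. For generic orbits, $\alpha_f(P)$ exists and is a multiplier or $1$ \cite[Theorem 2.2]{m2}. Dense orbits would be generic under the following open conjecture.

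\begin{Conj}[Dynamical Mordell--Lang over $\Qb$]\label{dml}
For all $X$, $f$, $P\in X_f(\Qb)$ and all closed $Z\subset X$, the set $\{n\mid f^n(P)\in Z\}$ is eventually periodic.
\end{Conj}

\begin{flushleft}
{\bf Density and almost periodicity}
\end{flushleft}

A set $S\subset\Z_{\geq0}$ has Banach density zero if $\sup_n\#(S\cap[n,n+N))=o(N)$. We say that a statement holds for \emph{almost all} $n$ if it holds outside such a set. A sequence $\varphi\colon\Z\to\mathbb C$ is \emph{almost periodic} if it is a uniform limit of finite sums $\sum_kc_k\zeta_k^n$ with $|\zeta_k|=1$. Sets of almost periodic sequences carry the topology of uniform convergence on $\Z$.

Our main theorem has no hypothesis on $f$.

\begin{Thm}\label{main}
There exist $C\geq1$ and, for each multiplier $\mu$ of $f$, a compact set $\mathcal A_\mu$ of almost periodic sequences with values in $[C^{-1},C]$, with the following property. Let $P\in X_f(\Qb)$ have Zariski dense orbit, and let $\epsilon>0$, $m\geq1$. Then for almost all $n$, there are a multiplier $\mu$ and $\varphi\in\mathcal A_\mu$ such that
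\[
\left|\frac{h_X(f^{n+j}(P))}{\mu^j\,h_X(f^n(P))}-\varphi(j)\right|<\epsilon\qquad\text{for all }|j|\leq m.
\]
If $\mu$ is simple, then $\mathcal A_\mu$ consists of the constant sequence $1$.
\end{Thm}

By compactness, finitely many $\varphi$ suffice for a given $\epsilon$, independently of $m$ and $P$. One consequence is that (\ref{old}) holds at almost every point of any orbit, with neither $\epsilon$ nor a polynomial factor.

\begin{Cor}\label{cor}
For every $P\in X_f(\Qb)$ there is $C>0$ such that, for each $j\geq0$,
\[
h_X(f^{n+j}(P))\leq C\,\delta_f^{\,j}\,h_X(f^n(P))\qquad\text{for almost all }n.
\]
A single $C$ works for all Zariski dense orbits.
\end{Cor}

\begin{Rem}
The exceptional set has to depend on $j$. For example, $f(x,y)=(x^2,xy^2)$ has $\delta_f=2$ and $h_X(f^n(2,3))\asymp n2^n$.
\end{Rem}

For generic orbits, the multiplier does not depend on $n$, and we get a ratio limit theorem.

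\begin{Thm}\label{main gen}
Suppose that the orbit of $P$ is generic. Then $\alpha_f(P)$ is a multiplier, and Theorem \ref{main} holds with $\mu=\alpha_f(P)$. If this multiplier is simple, then
\[
\lim_{n\to\infty}\frac{h_X(f^{n+1}(P))}{h_X(f^n(P))}=\alpha_f(P).
\]
\end{Thm}

When the degrees grow purely exponentially, one formula describes the whole orbit, dense or not.

\begin{Thm}\label{main glob}
Assume that $\delta_f>1$ and $\deg_1(f^n)=O(\delta_f^n)$. For every $P\in X_f(\Qb)$ there is an almost periodic sequence $\varphi_P\geq0$ with the following properties.
\begin{enumerate}
\item For every $\epsilon>0$,
\begin{align*}
h_X(f^n(P))&\leq(\varphi_P(n)+\epsilon)\,\delta_f^n\qquad\text{for all large }n,\\
h_X(f^n(P))&\geq(\varphi_P(n)-\epsilon)\,\delta_f^n\qquad\text{for almost all }n.
\end{align*}
\item The limit
\[
\hat h_f(P)=\lim_{N\to\infty}\frac1N\sum_{n<N}\frac{h_X(f^n(P))}{\delta_f^n}
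\]
exists and satisfies $\hat h_f(f(P))=\delta_f\hat h_f(P)$. If it is positive, then $h_X(f^n(P))\asymp\delta_f^n$. Otherwise $h_X(f^n(P))=o(\delta_f^n)$.
\item Suppose that $\delta_f$ is simple. Then $\varphi_P$ is periodic, and it is constant if the orbit is Zariski dense. If the orbit is generic, then $h_X(f^n(P))/\delta_f^n$ converges to $\hat h_f(P)$.
\end{enumerate}
\end{Thm}

\begin{Rem}
The bound $\deg_1(f^n)=O(\delta_f^n)$ is automatic when $\delta_f$ is simple, by the asymptotic formula for degrees of Boucksom--Favre--Jonsson \cite{bfj} and Dang--Favre \cite[Theorem 1]{df}; see also \cite{hu}. Part (3) is a counterpart of that formula for individual orbits. A counterpart for the arithmetic intersection numbers of $f^n$ is proved in \cite{hs}.

For rational maps, Silverman \cite{s} defined the canonical height as an upper limit. Limit constructions are known, for example, for morphisms \cite{cs,ks2}, for regular affine automorphisms \cite{k}, for suitable models of birational surface maps \cite{jr}, and for algebraically stable maps in Picard rank one \cite{m}. Theorem \ref{main glob} needs no algebraic stability and no change of model.
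\end{Rem}

\begin{Rem}
In general $\varphi_P$ is not periodic. Let $f(x,y)=(x^2y^{-1},xy^2)$ on $\PP^1\times\PP^1$, $P=(2,1)$ and $\theta=\arg(2+i)$. The standard height of $f^n(P)$ is $5^{n/2}(|\cos n\theta|+|\sin n\theta|)\log2$.
\end{Rem}

One would like to delete the word ``almost'' from Theorem \ref{main glob}. We do not achieve this, but for simple $\delta_f$ we identify the obstruction exactly.

\begin{Thm}\label{main dml}
Conjecture \ref{dml} is equivalent to the following statement: whenever $\delta_f>1$ is simple and $P\in X_f(\Qb)$,
\begin{equation}\label{full}
h_X(f^n(P))=(\varphi_P(n)+o(1))\,\delta_f^n\qquad(n\to\infty).
\end{equation}
For such $f$, formula \textup{(\ref{full})} holds unconditionally if $f$ restricts to an \'etale endomorphism of an open set containing $P$. In particular it holds for all polynomial automorphisms with $\delta_f>1$ and $\lambda_2<\lambda_1^2$.
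\end{Thm}

Our results do not decide which multiplier occurs for a dense orbit, so the Kawaguchi--Silverman conjecture remains open. When $\deg_1(f^n)/\delta_f^n$ is unbounded, we obtain only the formulas of Theorems \ref{main} and \ref{main gen}.

\begin{que}
If $\delta_f>1$, does $h_X(f^n(P))/\deg_1(f^n)$ always have a Ces\`aro limit?
\end{que}

Theorem \ref{main} and Corollary \ref{cor} are proved in \S\ref{sec dense}, Theorem \ref{main gen} in \S\ref{sec gen}, and Theorems \ref{main glob} and \ref{main dml} in \S\ref{sec exp}. Lemmas on nef classes and on sequences are collected in Appendix \ref{app}.

Our method is to study the compact space of all sequences that satisfy every linear inequality imposed by the pseudo-effective cone, together with its shift-invariant measures. The use of individual inequalities of this kind along orbits is due to Matsuzawa--Wang \cite{mw} and Xie \cite{x}, and it underlies \cite{m2}. Xie also combined them with the density zero form of Conjecture \ref{dml}. Regarding limits of normalized heights as linear forms on divisors is a basic idea of the theory of globally valued fields \cite{gvf}. Almost periodicity comes from Lemma \ref{stable}, a stability property of nef classes which we deduce from Ramsey's theorem and the Diskant inequality.

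\begin{flushleft}
{\bf Notation.}
\end{flushleft}

Rescaling $H$, or changing $h_X$ by a bounded function, does not affect the theorems. So we assume that $H$ is very ample and that $h_X-1$ is the Weil height of an embedding $\iota\colon X\to\PP^r$ given by $H$. We fix a number field $K$ over which $X,f,\iota,P$ are defined.
\begin{itemize}
\item $P_n=f^n(P)$ and $h_n=h_X(P_n)$.
\item $A\preceq B$ means that the class $B-A$ is pseudo-effective. Intersection numbers of nef classes are monotone for this order.
\item $X\leftarrow Y_0\leftarrow Y_1\leftarrow\cdots$ is a tower of birational morphisms over $K$, with $Y_N$ smooth and projective and with composite $\pi_N\colon Y_N\to X$, such that $f^j\circ\pi_N$ is a morphism for $0\leq j\leq N$.
\item $L_j=(f^j\circ\pi_N)^*H$ for any $N\geq j$. It is big and base point free. Intersection numbers and the relation $\preceq$ among the $L_j$ do not depend on $N$.
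\item $S$ is the shift on two-sided sequences: $(St)_j=t_{j+1}$.
\end{itemize}

\section{Dense orbit case}\label{sec dense}

We deduce Theorem \ref{main} from a statement that involves no heights.

\begin{Def}
A vector $(x_1,\dots,x_R)\in\R^R$ is \emph{admissible} for divisor classes $A_1,\dots,A_R$ if $\sum c_jx_j\geq0$ whenever $\sum c_jA_j$ is pseudo-effective. A sequence $(b_j)_{j\in\Z}$ is \emph{admissible} if $(b_q,\dots,b_{q+N})$ is admissible for $L_0,\dots,L_N$ for all $q\in\Z$ and $N\geq0$. Let $\Omega$ be the set of admissible sequences with $b_0=1$.
\end{Def}

There is $C_0\geq1$ such that
\begin{equation}\label{C0}
C_0^{-1}L_j\preceq L_{j+1}\preceq C_0L_j\qquad(j\geq0).
\end{equation}
Indeed, this holds for $j=0$ by bigness, and we pull it back by $f^j$. Hence each $b\in\Omega$ is positive, and $b\mapsto(b_{j+1}/b_j)_j$ identifies $\Omega$ with a closed subset of $[C_0^{-1},C_0]^{\Z}$. Under this identification, $S$ becomes the homeomorphism $\sigma(b)=(b_{j+1}/b_1)_j$ of $\Omega$.

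\begin{Thm}\label{structure}
There exist $C\geq1$ and, for each multiplier $\mu$, a closed set $\Omega^*(\mu)\subset\Omega$ such that the following hold.
\begin{enumerate}
\item The sequences $(b_j\mu^{-j})_j$ with $b\in\Omega^*(\mu)$ form a compact set of almost periodic sequences with values in $[C^{-1},C]$. If $\mu$ is simple, they are all equal to $1$.
\item Every $\sigma$-invariant probability measure on $\Omega$ is carried by $\bigcup_\mu\Omega^*(\mu)$.
\end{enumerate}
\end{Thm}

Let the orbit of $P$ be dense. Then $h_n\to\infty$ by Northcott's theorem. Call a sequence of times $(n_k)$ \emph{generic} if each proper closed subset of $X$ contains $P_{n_k}$ for only finitely many $k$. Then $n_k\to\infty$. Moreover $(n_k+j)$ is generic for each $j\in\Z$, because images and preimages under $f$ of proper closed subsets are not dense.

\begin{Lem}\label{limits}
Assume that the orbit of $P$ is dense.
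\begin{enumerate}
\item Along a generic sequence $(n_k)$, each ratio $h_{n_k+j}/h_{n_k}$ stays in a compact subset of $(0,\infty)$, and every pointwise limit of $(h_{n_k+j}/h_{n_k})_{j\in\Z}$ lies in $\Omega$.
\item Let $t=(t_n)_{n\in\Z}$ be a sequence in a compact metric space, and let $\mathcal T$ be the set of limits of $S^{n_k}t$ along generic sequences. Then $\mathcal T$ is compact and $S$-invariant. If $I_k\subset\Z_{\geq0}$ are intervals with $\#I_k\to\infty$, then every weak limit of the averages of the Dirac masses at $S^nt$, $n\in I_k$, is an invariant measure carried by $\mathcal T$.
\end{enumerate}
\end{Lem}

We call the measures in (2) the \emph{limit measures} of $t$.

\begin{proof}
(1) If $\sum c_jL_j$ is pseudo-effective and $\eta>0$, then $\sum c_jL_j+\eta L_0$ is big. So its height is bounded below outside a proper closed subset. Hence, for fixed $q$,
\[
\textstyle\sum_jc_jh_{n_k+q+j}+\eta h_{n_k+q}\geq-O(1)\qquad(k\to\infty).
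\]
Applied to (\ref{C0}), this bounds the ratios. Dividing by $h_{n_k}$ and letting $k\to\infty$, then $\eta\to0$, gives admissibility.

(2) Invariance is clear. Since $\Qb$ is countable, there are proper closed subsets $Z_1\subset Z_2\subset\cdots$ such that every proper closed subset lies in some $Z_i$. Then $\mathcal T=\bigcap_i\mathcal T_i$, where $\mathcal T_i$ is the closure of $\{S^nt\mid P_n\notin Z_i\}$. By \cite[Corollary 1.5]{bgt2}, the set $\{n\mid P_n\in Z_i\}$ is a union of finitely many infinite arithmetic progressions and a set of Banach density zero. No progression occurs, since the orbit is dense. So every limit measure gives full mass to each closed set $\mathcal T_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure} $\Longrightarrow$ Theorem \ref{main}]
Let $\mathcal A_\mu$ consist of the sequences in Theorem \ref{structure}(1) together with the constant $1$. Put $t_n=h_{n+1}/h_n\in[0,\infty]$ for $n\geq0$, and $t_n=1$ for $n<0$. By Lemma \ref{limits}, the limit measures of $t$ are invariant measures on $\Omega$, so they are carried by $\bigcup_\mu\Omega^*(\mu)$.

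For $n\geq m$, the conclusion of Theorem \ref{main} at time $n$ says that $S^nt$ lies in a certain open set $W\subset[0,\infty]^\Z$, and $W$ contains $\bigcup_\mu\Omega^*(\mu)$. If this failed on a set of positive upper Banach density, some limit measure would give positive mass to the closed complement of $W$. This is impossible.
\end{proof}

To treat orbits that are not dense, recall the following standard consequence of Noetherian induction. There are $n_0\geq0$ and $p\geq1$ such that, for $0\leq i<p$, the closure $X_i$ of $\{P_{n_0+i+pn}\mid n\geq0\}$ is irreducible and $f^p$ restricts to a dominant rational self-map $f_i$ of $X_i$. We have
\begin{equation}\label{restrict}
\deg_k(f_i^n)\leq\deg(X_i)\deg_k(f^{pn})\qquad(0\leq k\leq\dim X_i).
\end{equation}
To see this, take a general linear subspace $\Lambda\subset\PP^r$ of codimension $k$. The closure $V$ of its preimage under $f^{pn}$ has degree $\deg_k(f^{pn})$. The closure of its preimage under $f_i^n$ has degree $\deg_k(f_i^n)$ and is a union of irreducible components of $V\cap X_i$. So B\'ezout's inequality \cite[Example 12.3.1]{ful} gives (\ref{restrict}).

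\begin{proof}[Proof of Corollary \ref{cor}]
For dense orbits, apply Theorem \ref{main} with $\epsilon=1$ and use $\mu\leq\delta_f$. Finite orbits are trivial. In general, apply the dense case to each $f_i$, noting that $\delta_{f_i}\leq\delta_f^p$ by (\ref{restrict}). This settles the case $p\mid j$. By (\ref{old}), fewer than $p$ further steps cost only a constant factor.
\end{proof}

One more lemma is needed for Theorem \ref{structure}. Its first part is a form of Xie's recursive inequalities \cite[\S3]{x}.

\begin{Lem}\label{mult}
Let $\mu>0$.
\begin{enumerate}
\item If $\mu$ is not a multiplier, there is $m\geq1$ such that $4b_0\leq\mu^{-m}b_m+\mu^mb_{-m}$ for every admissible sequence $b$.
\item If $\mu$ is a simple multiplier and $b\in\Omega$ satisfies $\log(b_j\mu^{-j})=o(|j|)$ as $j\to\pm\infty$, then $b_j=\mu^j$ for all $j$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $0<\tau\leq1$, put $E=\tau^m(\mu^{-m}L_{2m}+\mu^mL_0)$ and $e_s=(E^{d-s}\cdot L_m^s)$. Put $\kappa_k=\lambda_k\mu^{-k}$ and $v_s=\max_k\kappa_k\kappa_{k+s}$. Expanding $e_s$ and using Lemma \ref{mixed}, we get
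\[
\lim_{m\to\infty}e_s^{1/m}=\tau^{d-s}\mu^dv_s.
\]
Note that $\kappa_k/\kappa_{k-1}=\mu_k/\mu$ is non-increasing in $k$.

(1) The maximum of $\kappa_k$ is attained only once, so $v_1<v_0$. Take $\tau=1$. Siu's inequality (\ref{siu}) gives $L_m\preceq d(e_1/e_0)E$. Thus $4L_m\preceq E$ for large $m$.

(2) The maximum of $\kappa_k$ is attained at exactly two adjacent indices, so $v_s<v_1$ for $s\geq2$. Take $\tau<1$ so close to $1$ that $e_s=o(e_1)$ for all $s\geq2$. Let $A,B$ be $L_m,L_{m+1}$ in either order. By (\ref{C0}),
\[
((E+A)^{d-1}\cdot B)=(E^{d-1}\cdot B)+O(e_2+\dots+e_d)=(1+o(1))(E^{d-1}\cdot B).
\]
Also $((E+A)^d)\geq d(E^{d-1}\cdot A)$. So (\ref{siu}) yields
\[
B\preceq(1+o(1))\frac{(E^{d-1}\cdot B)}{(E^{d-1}\cdot A)}\,(E+A).
\]
By admissibility, we may substitute $b_{j-m}$ for $L_j$. Then $E$ becomes $\tau^m(\mu^{-m}b_m+\mu^mb_{-m})$, which tends to $0$. The two orders of $A,B$ together give
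\[
b_1=\lim_{m\to\infty}\frac{(E^{d-1}\cdot L_{m+1})}{(E^{d-1}\cdot L_m)}.
\]
The right side does not depend on $b$, and every $\sigma^jb$ satisfies the hypothesis. Hence $b_{j+1}/b_j$ is independent of $j$, and it must be $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
For $\mu>0$, let $\Omega(\mu)$ be the invariant set of those $b\in\Omega$ for which $a_j=b_j\mu^{-j}$ is bounded on $\Z$. It is empty unless $\mu$ is a multiplier, since otherwise Lemma \ref{mult}(1) gives $4\sup a_j\leq2\sup a_j$.

\medskip
{\bf Step 1. Every ergodic measure $\nu$ is carried by some $\Omega(\mu)$.}

Define $\mu$ by $\log\mu=\int\log b_1\,d\nu$. By Birkhoff's theorem, $\log a_j=o(|j|)$ for $\nu$-almost every $b$. Fix such a $b$, and put $a^*(N)=\max_{|j|\leq N}a_j$.

Apply Lemma \ref{pigeon} to the classes $e^{tj}\mu^{-j}L_j$, $0\leq j<N$, and translate the index it provides to $q$. We get
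\begin{equation}\label{mean}
a_q\leq\frac dN\sum_{|j|<N}e^{tj}a_{q+j}\qquad(q\in\Z,\ N\geq1,\ t\in\R).
\end{equation}
By Lemma \ref{doubling}, there is $C_1=C_1(d)$ with $a^*(2N)\leq C_1a^*(N)$ for all even $N\geq8d$. For such $N$, let
\[
G=\{j\mid |j|\leq2N,\ a_j\geq a^*(N)/(10d)\}.
\]
By (\ref{mean}), $a^*(N)\leq(d/N)\sum_{|j|\leq2N}a_j$. The indices outside $G$ contribute at most $a^*(N)/2$ to the right side. Hence $\#G\geq N/(2dC_1)$. For $j\in G$ and $|i|\leq N$ we have $a_{j+i}\leq a^*(4N)\leq10dC_1^2a_j$. In other words, $\sigma^jb$ lies in
\[
W_N=\{b'\in\Omega\mid b'_i\leq10dC_1^2\mu^i\text{ for }|i|\leq N\}.
\]
Integrating over $b$ gives $(4N+1)\nu(W_N)\geq N/(2dC_1)$. The sets $W_N$ decrease, so $\bigcap_NW_N\subset\Omega(\mu)$ has positive measure. By ergodicity, $\nu(\Omega(\mu))=1$.

\medskip
{\bf Step 2. The bound on $\Omega(\mu)$ is uniform.}

Suppose that $\sup_ja_j$ is unbounded on $\Omega(\mu)$, and let $R=2d+1$. We construct $b^{(i)}\in\Omega(\mu)$, $m_i\in\Z$ and $w_i>0$ for $1\leq i\leq R$ such that
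\begin{equation}\label{diag}
Rw_ja^{(i)}_{m_j}\leq w_ia^{(i)}_{m_i}\qquad(j\neq i).
\end{equation}
At stage $k$, first choose $w_k$ so small that $Rw_k\sup_ja_j^{(i)}\leq w_ia^{(i)}_{m_i}$ for all $i<k$. Each of the functions $b\mapsto a_{m_j}$, $j<k$, is bounded on the compact set $\Omega$. So we can then choose $b^{(k)}$ and $m_k$ such that (\ref{diag}) holds for $i=k$ and $j<k$.

Apply Lemma \ref{pigeon} to the classes $w_j\mu^{-m_j}L_{m_j+N}$, with $N$ large. For some $i$ we obtain
\[
w_ia^{(i)}_{m_i}\leq\frac dR\sum_jw_ja^{(i)}_{m_j}\leq\frac{2d}Rw_ia^{(i)}_{m_i},
\]
a contradiction. Therefore $a_j\leq C$ on $\Omega(\mu)$ for some $C$. Applying this to $\sigma^jb$ at the index $-j$, we get
\begin{equation}\label{twosided}
C^{-1}\leq b_j\mu^{-j}\leq C\qquad(b\in\Omega(\mu),\ j\in\Z).
\end{equation}
In particular, $\Omega(\mu)$ is compact.

\medskip
{\bf Step 3. Almost periodicity.}

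On the Banach space of continuous complex functions on $\Omega(\mu)$, define an invertible operator $U$ by $(Uv)(b)=\mu^{-1}b_1v(\sigma b)$. Then
\begin{equation}\label{U}
(U^jv)(b)=b_j\mu^{-j}v(\sigma^jb)\qquad(j\in\Z),
\end{equation}
so $\|U^j\|\leq C$.

We claim that $\{U^j1\mid j\in\Z\}$ is relatively weakly compact. By Grothendieck's criterion \cite{gro}, it suffices to show that for any $b^{(i)}\in\Omega(\mu)$ and $m_j\in\Z$, the two iterated limits of $x_{ij}=b^{(i)}_{m_j}\mu^{-m_j}$ agree whenever both exist. Suppose that they differ. After passing to a subsequence, $x_{ij}$ is as close as we wish to one of them for $i<j$ and to the other for $i>j$. For every $R$, the rows of $(x_{ij}/C)_{i,j\leq R}$ are admissible for the classes $\mu^{-m_j}L_{m_j+N}$, with $N$ large. After reversing the order of the indices if necessary, this contradicts Lemma \ref{stable}.

Hence the Jacobs--de Leeuw--Glicksberg theorem \cite[Chapter 16]{efhn} applies to $U$ on the closed span of the $U^j1$. It gives a decomposition $1=v+w$, where $v$ is in the closed span of eigenvectors with eigenvalues of modulus one, and
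\[
\frac1N\sum_{j=0}^{N-1}|(U^jw)(b)|\longrightarrow0\qquad\text{for every }b\in\Omega(\mu).
\]
By (\ref{twosided}), (\ref{U}) and dominated convergence, $\int|w|\,d\nu=0$ for every invariant probability measure $\nu$ on $\Omega(\mu)$. So $\nu$ is carried by the closed set
\[
\Omega^*(\mu)=\{b\in\Omega(\mu)\mid w(\sigma^jb)=0\text{ for all }j\in\Z\}.
\]
Together with Step 1 and the ergodic decomposition, this proves (2).

For $b\in\Omega^*(\mu)$ we have $b_j\mu^{-j}=(U^jv)(b)$. The right side is a limit, uniform in $j$ and $b$, of finite sums $\sum_k\zeta_k^jv_k(b)$ with $|\zeta_k|=1$ and $v_k$ continuous. Hence it is almost periodic in $j$, and it depends continuously on $b$ for the uniform norm. With (\ref{twosided}) and Lemma \ref{mult}(2), this proves (1).
\end{proof}

\section{Generic orbit case}\label{sec gen}

\begin{Thm}[Theorem \ref{main gen}]
If the orbit of $P$ is generic, then $\alpha_f(P)$ is a multiplier and Theorem \ref{main} holds with $\mu=\alpha_f(P)$. If this multiplier is simple, then $h_{n+1}/h_n\to\alpha_f(P)$.
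\end{Thm}

\begin{proof}
Let $t_n=h_{n+1}/h_n$, and let $\mathcal T\subset\Omega$ be as in Lemma \ref{limits}. Every sequence of times tending to infinity is now generic. So $\log t_n$ is bounded, and $\mathcal T$ is the set of all limit points of $S^nt$ as $n\to\infty$.

Take $\rho>0$ which is not a multiplier, and put $x_n=h_n\rho^{-n}$. By Lemma \ref{mult}(1), there are $m$ and $n_1$ such that
\[
3x_n\leq x_{n+m}+x_{n-m}\qquad(n\geq n_1).
\]
If $x_n\geq x_{n-m}$ for some $n\geq n_1$, then $x_{n+km}$ is increasing in $k$. Since $\log t_n$ is bounded, there is then $c>0$ with $b_j\geq c\rho^j$ for all $b\in\mathcal T$ and $j\geq0$. Otherwise $x_n<x_{n-m}$ for all $n\geq n_1$, and similarly $b_j\leq c^{-1}\rho^j$ for all $b\in\mathcal T$ and $j\geq0$.

It follows that $\mathcal T$ meets $\Omega^*(\mu)$ for only one $\mu$. By Theorem \ref{structure}, every invariant probability measure $\nu$ on $\mathcal T$ is carried by this $\Omega^*(\mu)$. Hence the proof of Theorem \ref{main} works with this single $\mu$. Moreover $\int\log b_1\,d\nu=\log\mu$ by (\ref{twosided}). Taking for $\nu$ the limit measures for the intervals $[0,n)$, we get $\alpha_f(P)=\mu$.

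Since all invariant measures give the same integral, the Birkhoff averages of $\log b_1$ converge uniformly on $\mathcal T$. Thus $\log(b_j\mu^{-j})=o(|j|)$ for every $b\in\mathcal T$. If $\mu$ is simple, Lemma \ref{mult}(2) shows that $b_1=\mu$ on $\mathcal T$. This means $t_n\to\mu$.
\end{proof}

\section{Purely exponential case}\label{sec exp}

In this section, $\delta>1$ is a real number with $\deg_1(f^n)=O(\delta^n)$, and $a_n=h_n\delta^{-n}$. We deduce Theorem \ref{main glob} from the following statement.

\begin{Thm}\label{glob}
Assume that the orbit of $P$ is dense and that $\inf_na_n>0$. Then $\delta=\delta_f$, and there is a positive almost periodic sequence $\varphi$ such that
\[
\limsup_{n\to\infty}\,(a_n-\varphi(n))\leq0,\qquad
\lim_{N\to\infty}\sup_{n\geq0}\frac1N\sum_{j=n}^{n+N-1}|a_j-\varphi(j)|=0.
\]
If $\delta_f$ is simple, then $\varphi$ is constant and $a_{n_k}\to\varphi$ along every generic sequence.
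\end{Thm}

We first need a height inequality that is uniform in the iterate. For our purpose its main term must be exact, with no multiplicative constant. Recall that the Picard group of a smooth projective variety over $K$ is finitely generated, by the theorems of N\'eron--Severi and Mordell--Weil.

\begin{Lem}\label{uniform}
Fix $N$ and put $Y=Y_N$. Let $F_m=\iota\circ f^m\circ\pi_N\colon Y\dashrightarrow\PP^r$ and $D_m=F_m^*\mathcal O(1)\in\Pic(Y)$. Choose height functions $h_D$ depending linearly on $D\in\Pic(Y)_\R$. Then the classes $\delta^{-m}D_m$ are bounded in $\Pic(Y)_\R$, and there is $c>0$ such that the Weil height $h$ on $\PP^r$ satisfies
\[
h(F_m(Q))\leq h_{D_m}(Q)+c\,\delta^m
\]
for all $m\geq0$ and all $Q\in Y(\Qb)$ at which $F_m$ is defined.
\end{Lem}

\begin{proof}
Let $g\colon Y\dashrightarrow Y$ be induced by $f$. Then $\deg_1(g^m)=O(\delta^m)$.

\medskip
{\bf The divisor classes.}
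The class $D_m$ is effective of degree $O(\delta^m)$, so its numerical class is $O(\delta^m)$. Since $F_{m+1}=F_m\circ g$, we have
\[
D_{m+1}=g^*D_m-Z_m,
\]
where $Z_m\geq0$ is the fixed divisor of the pulled back linear system. The base locus of $F_m$ has codimension at least two, so $Z_m$ is supported on the finitely many prime divisors contracted by $g$. Taking degrees shows that its coefficients are $O(\delta^m)$.

Choose a complement to $\Pic^0(Y)_\R$ in $\Pic(Y)_\R$. The component $p_m$ of $D_m$ in $\Pic^0(Y)_\R$ then satisfies $p_{m+1}=g^*p_m+O(\delta^m)$. The action of $g^*$ on $\Pic^0$ comes from an endomorphism of the Picard variety. So its eigenvalues are, up to complex conjugation, eigenvalues of $g^*$ on holomorphic $1$-forms. If $g^*\eta=z\eta$ with $\eta\neq0$, and $\omega$ is a K\"ahler form with $i\eta\wedge\bar\eta\leq\omega$, then
\[
|z|^{2m}\int i\eta\wedge\bar\eta\wedge\omega^{d-1}\leq\int(g^m)^*\omega\wedge\omega^{d-1}=O(\delta^m).
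\]
Thus $|z|\leq\sqrt\delta<\delta$, and $p_m=O(\delta^m)$. This proves the first assertion.

\medskip
{\bf The choice of coordinates.}
Take prime divisors $G_1,\dots,G_l$ that generate $\Pic(Y)$. Represent $D_m$ by $\Delta_m=\sum_in_{m,i}G_i$ with $n_{m,i}=O(\delta^m)$. Write $F_m=[\phi_{m,0}:\dots:\phi_{m,r}]$ with $\phi_{m,j}\in K(Y)$ and $\min_j\dv(\phi_{m,j})=-\Delta_m$. Then $\phi_{m,j}\circ g=\chi_m\phi_{m+1,j}$ for all $j$, where
\[
\dv(\chi_m)=\Delta_{m+1}-g^*\Delta_m+Z_m.
\]
These divisors have coefficients $O(\delta^m)$ and are supported in a fixed divisor. Let $\dv(u_1),\dots,\dv(u_s)$ be a basis of the group of principal divisors with that support. Rescaling the tuples $(\phi_{m,j})_j$ successively by elements of $K^*$, we may assume that $\chi_m$ is a monomial in the $u_k$ with exponents $O(\delta^m)$.

\medskip
{\bf The local estimates.}
Take a normal projective model of $Y$ over $\mathcal O_K$ on which the $G_i$ extend to Cartier divisors, and smooth metrics on $\mathcal O(G_i)$ at the archimedean places. They define local heights $\ell_{i,v}$ for $G_i$ on the complex or Berkovich analytifications $Y_v^{\rm an}$. The function
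\[
\psi_{m,v}=\log\max_j|\phi_{m,j}|_v-\sum_in_{m,i}\ell_{i,v}
\]
is the logarithm of the largest norm of the sections of $\mathcal O(\Delta_m)$ defining $F_m$. As such, it is defined on all of $Y_v^{\rm an}$. Put
\[
e_m=\sum_v\frac{[K_v:\mathbb Q_v]}{[K:\mathbb Q]}\sup\psi_{m,v}.
\]
Summing over the places of $K(Q)$ gives $h(F_m(Q))\leq h_{D_m}(Q)+e_m+O(\delta^m)$. As $\delta>1$, it remains to show that $e_{m+1}\leq e_m+O(\delta^m)$.

Let $V\subset Y$ be a dense open set on which $g$ is defined and the $u_k$ are units, and such that $V$ and $g(V)$ avoid all $G_i$. On $V_v^{\rm an}$,
\begin{equation}\label{psi}
\psi_{m+1,v}-\psi_{m,v}\circ g=\sum_i\bigl(n_{m,i}\,\ell_{i,v}\circ g-n_{m+1,i}\,\ell_{i,v}\bigr)-\log|\chi_m|_v.
\end{equation}
For finite $v$, let $B_v\subset V_v^{\rm an}$ be the finite set of points corresponding to the components of the special fibre. Since the model is normal, $\psi_{m+1,v}$ attains its supremum on $B_v$. For archimedean $v$, let $B_v\subset V_v^{\rm an}$ be a closed ball. The functions $\delta^{-m}\psi_{m+1,v}$ are $\omega$-plurisubharmonic for one fixed K\"ahler form $\omega$. Such functions with supremum $0$ form a compact subset of $L^1$ \cite{gz}. Hence $\sup\psi_{m+1,v}\leq\sup_{B_v}\psi_{m+1,v}+O(\delta^m)$.

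The finitely many functions $\ell_{i,v}$, $\ell_{i,v}\circ g$ and $\log|u_k|_v$ are bounded on $B_v$. By spreading out $V$, they vanish on $B_v$ for all but finitely many $v$. So the right side of (\ref{psi}) is $O(\delta^m)$ on each $B_v$, and it is zero there outside a finite set of places independent of $m$. This gives $e_{m+1}\leq e_m+O(\delta^m)$.
\end{proof}

Every point $P'\in X(\Qb)$ has a preimage in $Y_0$ whose ample height is $O(h_X(P'))$. This follows by Noetherian induction, because each subvariety of $X$ is the generically finite image of a subvariety of $Y_0$, on which $L_0$ is big. So Lemma \ref{uniform} with $N=0$ gives a constant $C$ such that, for every $P\in X_f(\Qb)$,
\begin{equation}\label{almostdec}
a_{n+m}\leq Ca_n\qquad(n,m\geq0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{glob} $\Longrightarrow$ Theorem \ref{main glob}]
Take $\delta=\delta_f$. By (\ref{almostdec}), $a_n$ is bounded, and either $a_n\to0$ or $\inf a_n>0$. In the first case take $\varphi_P=0$.

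In the second case the orbit is infinite. By (\ref{restrict}), Theorem \ref{glob} applies to each $f_i\colon X_i\dashrightarrow X_i$, with $\delta^p$ in place of $\delta$. Interlacing the $p$ resulting sequences gives an almost periodic $\varphi_P$ satisfying (1). Then (2) follows, and $\hat h_f(P)$ is the mean of $\varphi_P$.

Suppose that $\delta_f$ is simple. Then $\delta_{f_i}=\delta^p$ is simple as well, because either $\dim X_i=1$ or $\lambda_2(f_i)\leq\lambda_2(f)^p<\delta^{2p}$. So $\varphi_P$ has period $p$. For a dense orbit we can take $p=1$, and (3) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{glob}]
Put $a_n=a_0$ for $n<0$. By (\ref{almostdec}), the sequence $a$ takes values in a compact subset of $(0,\infty)$. Let $\mathcal T$ be the set given by Lemma \ref{limits}(2) for $t=a$. By Lemma \ref{limits}(1), the rule $x\mapsto(\delta^jx_j/x_0)_j$ defines a continuous equivariant map $\mathcal T\to\Omega(\delta)$. In particular $\delta$ is a multiplier. As $\delta_f\leq\delta$, we get $\delta=\delta_f$.

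The point of the following claim is its uniformity in $m$.

\begin{Claim}
Let $(n_k)$ be generic, with $S^{n_k}a\to x$. After passing to a subsequence,
\[
\limsup_{k\to\infty}\,\sup_{m\geq0}\,(a_{n_k+m}-x_m)\leq0.
\]
\end{Claim}

\begin{proof}[Proof of the claim]
For fixed $N$ and large $k$, the point $P_{n_k}$ has a unique lift $Q_{N,k}\in Y_N$. For $D\in\Pic(Y_N)_\R$, the classes $cL_0\pm D$ are big for large $c$. So $h_D(Q_{N,k})=O(\delta^{n_k})$. By a diagonal argument, we may assume that
\[
\gamma_N(D)=\lim_{k\to\infty}\delta^{-n_k}h_D(Q_{N,k})
\]
exists for all $N$ and $D$. These linear forms are compatible with pull-back. As in Lemma \ref{limits}(1), they are non-negative on pseudo-effective classes.

Write $D_{N,m}$ for the class $D_m$ of Lemma \ref{uniform}. It is the push-forward of $L_m$ to $Y_N$. Put $y_{N,m}=\delta^{-m}\gamma_N(D_{N,m})$. These numbers have the following properties.
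\begin{itemize}
\item $y_{N,m}=x_m$ if $m\leq N$.
\item $y_{N+1,m}\leq y_{N,m}$. Indeed, the pull-back of $D_{N,m}$ to $Y_{N+1}$ is $D_{N+1,m}$ plus the fixed divisor of the pulled back linear system.
\item $0\leq y_{N,m}\leq y_{0,m}\leq C'$ for some $C'$, by Lemma \ref{uniform}.
\end{itemize}
Pointwise convergence of linear forms on the finite dimensional space $\Pic(Y_N)_\R$ is uniform on bounded sets. So Lemma \ref{uniform} gives, for each $N$,
\[
\limsup_{k\to\infty}\,\sup_{m\geq0}\,(a_{n_k+m}-y_{N,m})\leq0.
\]

It remains to show that $\sup_m(y_{N,m}-x_m)\to0$ as $N\to\infty$. If not, there are $\epsilon>0$ and $N_1<m_1<N_2<m_2<\cdots$ with $y_{N_j,m_j}\geq x_{m_j}+2\epsilon$. Passing to a subsequence, we may assume that all $x_{m_j}$ lie in one interval $[s-\epsilon,s]$. Then
\[
y_{N_i,m_j}=x_{m_j}\leq s\quad(j<i),\qquad y_{N_i,m_j}\geq y_{N_j,m_j}\geq s+\epsilon\quad(j>i).
\]
Push-forward preserves pseudo-effectivity. So for every $R$, each row $(y_{N_i,m_j}/C')_{j\leq R}$ is admissible for the classes $\delta^{-m_j}L_{m_j}$. This contradicts Lemma \ref{stable}.
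\end{proof}

Let $\underline a=\liminf_N\inf_{n\geq0}N^{-1}\sum_{j=n}^{n+N-1}a_j$. There is a limit measure $\nu$ on $\mathcal T$ with $\int x_0\,d\nu=\underline a$. Apply Theorem \ref{structure} to its image in $\Omega(\delta)$. We find that $\nu$-almost every $x$ is almost periodic. By invariance, the integral of the mean of $x$ is $\underline a$. Hence there is an almost periodic $x\in\mathcal T$ whose mean is at most $\underline a$.

Take $(n_k)$ as in the claim for this $x$. The translates of an almost periodic sequence are relatively compact. So we may assume that the sequences $n\mapsto x_{n-n_k}$ converge uniformly to some $\varphi$. Then $\varphi$ is almost periodic, $\varphi\geq\inf a_n>0$, and $\varphi$ has the same mean as $x$. By the claim, $a_n\leq\varphi(n)+\epsilon_k$ for all $n\geq n_k$, where $\epsilon_k\to0$. This is the first formula.

For the second, write
\[
|a_j-\varphi(j)|=(\varphi(j)-a_j)+2\max\{a_j-\varphi(j),0\}.
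\]
The last term tends to $0$. Uniformly over intervals of length $N$, the average of $\varphi$ is at most $\underline a+o(1)$, and the average of $a$ is at least $\underline a-o(1)$. The second formula follows.

If $\delta$ is simple, every $x\in\mathcal T$ is constant by Lemma \ref{mult}(2). By the claim, this constant is at least $\limsup a_n$, and hence equal to it. So $\mathcal T=\{\varphi\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main dml}]
Let $\delta_f>1$ be simple, and suppose that the conclusion of Conjecture \ref{dml} holds for the orbit of $P$. We may assume $\inf a_n>0$. Then the $f_i$-orbit of $P_{n_0+i}$ is generic in $X_i$, so the last assertion of Theorem \ref{glob} gives (\ref{full}). For \'etale endomorphisms, the conclusion of Conjecture \ref{dml} is the main theorem of \cite{bgt}.

Conversely, assume that (\ref{full}) always holds. Let $g$ be a dominant rational self-map of a projective variety $B\subset\PP^r$, let $Q\in B_g(\Qb)$, and put $Q_n=g^n(Q)$. Finite intersections of eventually periodic sets are eventually periodic. So it suffices to treat $Z=\{s=0\}$ for a homogeneous form $s$.

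All $Q_n$ are defined over one number field. A linear form $\ell$ whose coefficients are linearly independent over that field vanishes at no $Q_n$. Put $u=s/\ell^{\deg s}$, and take an integer $D>\delta_g$. On $X=B\times\PP^1\times\PP^1$, consider
\[
f(b,y,z)=\bigl(g(b),\ y^D,\ z-u(b)y+u(g(b))y^D\bigr),\qquad P=(Q,2,2u(Q)).
\]
The substitution $z\mapsto z-u(b)y$ conjugates $f$ to $(g(b),y^D,z)$. Hence the multipliers of $f$ are $D$, $1$ and those of $g$, and $\delta_f=D$ is simple. The orbit of $P$ is well-defined, and
\[
f^n(P)=\bigl(Q_n,\ 2^{D^n},\ u(Q_n)2^{D^n}\bigr).
\]
By (\ref{old}), the heights of $Q_n$ and $u(Q_n)$ are $o(D^n)$. Let $h_X$ be the sum of heights on the three factors. Then
\[
\frac{h_X(f^n(P))}{D^n}=o(1)+\begin{cases}\log2&\text{if }Q_n\in Z,\\ 2\log2&\text{if }Q_n\notin Z.\end{cases}
\]
Since $\varphi_P$ is periodic, (\ref{full}) forces $\{n\mid Q_n\in Z\}$ to be eventually periodic.
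\end{proof}

\appendix
\section{lemmas}\label{app}

All classes below are real divisor classes on a smooth projective variety of dimension $d$. Siu's inequality \cite[Theorem 2.2.15]{laz} states that if $A$ is nef and $M$ is nef and big, then
\begin{equation}\label{siu}
A\preceq d\,\frac{(A\cdot M^{d-1})}{(M^d)}\,M.
\end{equation}

\begin{Lem}\label{pigeon}
If $A_1,\dots,A_R$ are nef and big, then $A_i\preceq\frac dR\sum_jA_j$ for some $i$.
\end{Lem}

\begin{proof}
Let $M=\sum_jA_j$. Some $i$ satisfies $(A_i\cdot M^{d-1})\leq(M^d)/R$. Apply (\ref{siu}).
\end{proof}

\begin{Lem}\label{stable}
For every $d$ and $\epsilon>0$ there is $R$ with the following property. Let $A_1,\dots,A_R$ be nef and big. Let $(x_{ij})$ be an $R\times R$ matrix with entries in $[0,1]$ whose rows are admissible for $A_1,\dots,A_R$. Then there is no $s\in\R$ such that $x_{ij}\leq s$ for all $j<i$ and $x_{ij}\geq s+\epsilon$ for all $j>i$.
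\end{Lem}

\begin{proof}
Suppose that such an $s$ exists. Put $M=R^{-1}\sum_jA_j$ and $B_j=A_j+M$. By scaling, assume $(M^d)=1$. At least $R/2$ indices satisfy $(A_j\cdot M^{d-1})\leq2$, and we use only these. For them, $M\preceq B_j\preceq(2d+1)M$ by (\ref{siu}). So all numbers $(B_{j_1}\cdots B_{j_d})$ lie in $[1,(2d+1)^d]$.

Fix $k\geq d$. If $R$ is large in terms of $k$ and $d$, Ramsey's theorem gives $2k+1$ indices and $c\in[1,(2d+1)^d]$ such that $|(B_{j_1}\cdots B_{j_d})-c|\leq1/k$ for any $d$ distinct indices among them. Let $i$ be the middle one. Let $B'$ and $B''$ be the averages of $B_j$ over the $k$ smaller and the $k$ larger indices. When we expand a product of $d$ factors $B'$ or $B''$, the proportion of terms with a repeated index is at most $d^2/k$. Hence $(B'^d)$, $(B''^d)$ and $I=(B'^{d-1}\cdot B'')$ are all $c+O_d(1/k)$.

Let $\tau$ be the largest number with $\tau B''\preceq B'$. For $d\geq2$, the Diskant inequality \cite[Theorem F]{bfj2} states that
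\[
\Bigl(I^{\frac1{d-1}}-\tau(B''^d)^{\frac1{d-1}}\Bigr)^d\leq I^{\frac d{d-1}}-(B'^d)(B''^d)^{\frac1{d-1}}.
\]
Therefore $(1-\eta)B''\preceq B'$ with $0\leq\eta=O_d(k^{-1/d})$. For $d=1$ this follows by comparing degrees.

Substitute $x_{ij}$ for $A_j$, and let $x',x''$ be the resulting values of $B',B''$. Admissibility gives $x'\geq(1-\eta)x''\geq x''-2\eta$. On the other hand, the assumption gives $x''-x'\geq\epsilon$. For large $k$ this is a contradiction.
\end{proof}

\begin{Lem}\label{doubling}
Let $(a_j)_{j\in\Z}$ be a positive sequence satisfying \textup{(\ref{mean})} and $\log a_j=o(|j|)$. Put $a^*(N)=\max_{|j|\leq N}a_j$ and $\kappa=100d^2$. Then $a^*(4N)\leq4^\kappa a^*(2N)$ for all $N\geq4d$.
\end{Lem}

\begin{proof}
For $\eta>0$, put $w(j)=e^{\eta|j|}\max\{1,|j|/N\}^\kappa$. Then $a_j/w(j)$ attains its maximum at some $q$. We show that $|q|<2N$.

By symmetry, suppose that $q\geq2N$. We have $\log(1+x)\leq x-x^2/4$ for $|x|\leq1/2$. So for $|j|<q/2$,
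\[
\frac{a_{q+j}}{a_q}\leq e^{\eta j}\Bigl(1+\frac jq\Bigr)^\kappa\leq\exp\Bigl(\bigl(\eta+\frac\kappa q\bigr)j-\frac{\kappa j^2}{4q^2}\Bigr).
\]
Apply (\ref{mean}) with $t=-\eta-\kappa/q$, and with $\lceil q/2\rceil$ in place of $N$. We get
\[
1\leq\frac{2d}q\sum_{j\in\Z}e^{-\kappa j^2/(4q^2)}\leq\frac{2d}q+4d\sqrt{\frac\pi\kappa}\leq\frac14+\frac{2\sqrt\pi}5<1,
\]
a contradiction. Hence $a_j\leq w(j)a^*(2N)$ for all $j$. Take $|j|\leq4N$ and let $\eta\to0$.
\end{proof}

The following computation of mixed degrees goes back to Xie \cite[\S3]{x}.

\begin{Lem}\label{mixed}
If $k+s+t=d$, then $(L_{2m}^k\cdot L_m^s\cdot L_0^t)^{1/m}\to\lambda_k\lambda_{k+s}$ as $m\to\infty$.
\end{Lem}

\begin{proof}
Write $[k,s,t]$ for this intersection number. By the projection formula,
\[
[k,0,d-k]=\deg_k(f^{2m}),\quad[0,k,d-k]=\deg_k(f^m),\quad[k,d-k,0]=\lambda_d^m\deg_k(f^m).
\]
For nef classes on a projective variety of dimension $e$, the reverse Khovanskii--Teissier inequality \cite{jl} states that
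\[
(A^e)(B^i\cdot B'^{\,e-i})\leq\binom ei(A^{e-i}\cdot B^i)(A^i\cdot B'^{\,e-i}).
\]
Apply it with $A=L_m$, $B=L_{2m}$, $B'=L_0$, first on the intersection of $s$ general members of $|L_m|$, and then on the intersection of $k$ general members of $|L_{2m}|$. We obtain
\begin{align*}
[0,d,0]\,[k,s,t]&\leq2^d\,[k,s+t,0]\,[0,k+s,t],\\
[k,s+t,0]\,[k+s,0,t]&\leq2^d\,[k+s,t,0]\,[k,s,t].
\end{align*}
Taking $m$-th roots gives the upper and the lower bound.
\end{proof}

\end{document}
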